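\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\FS}{\Sigma^{f}}
\newcommand{\PS}{\Sigma^{p}}
\newcommand{\CS}{\Sigma^{o}}
\newcommand{\YP}{\theta^{p}_{Y}}
\newcommand{\YC}{\theta^{o}_{Y}}
\newcommand{\relP}[1]{\lvert{#1}\rvert_{\mathrm{rel},p}}
\newcommand{\relC}[1]{\lvert{#1}\rvert_{\mathrm{rel},o}}
\newcommand{\Diss}{\operatorname{Diss}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
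\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}

\begin{document}

\title[The wide container limit by calibration]{The wide container limit for a rate independent Wilhelmy plate by calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{49Q20, 35Q35, 35R35}
\keywords{Rate-independent evolutions, capillarity, contact angle hysteresis, calibrations}

\begin{abstract}
Collins and Feldman proved that energy solutions of a rate independent model for the Wilhelmy plate experiment converge, as the container becomes infinitely wide, to energy solutions of a problem without volume constraint. We give a short, self-contained proof of their theorem.

The proof calibrates the energy by the meniscus at the container wall. This removes the wall term and the divergent part of the energy through an exact identity. Vertical shears then supply competitors with the correct volume, and global stability forces the contact sets, energies and pressures to converge. No barriers, height bounds, Lagrange multiplier estimates or regularity theory are needed.
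\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Wilhelmy plate experiment measures contact angles by moving a solid plate slowly up and down in a bath of liquid. Collins and Feldman \cite{CF25} modeled it as a rate independent evolution, with friction acting along the contact line on the plate. They proved a limit theorem as the ratio $R$ between the radii of the container and the plate tends to infinity. This paper gives a short proof of that theorem.

The limit links two kinds of models for contact angle hysteresis. When $R$ is finite the motion is driven through a volume constraint, as in the work of Alberti and DeSimone \cite{AD11} on sessile drops. When $R=\infty$ it is driven by the height of the liquid at infinity. This resembles the Dirichlet-forced models of \cite{FKP23,FKP24,CF24}, where comparison arguments give access to uniqueness and regularity.

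Solutions are understood in the energetic sense of \cite{MR15}. At each time the liquid profile must be globally stable: no competitor may save more energy than friction would dissipate in reaching it. Over each time interval, the dissipation must be paid for by the drop in energy and the work of the forcing. We write $\E_R$ for the energy, $F(t)$ for the forcing, $Q_R$ for the flux, and $\PS_L$ for the part of the plate wetted by a profile $L$. The precise definitions, which are those of \cite{CF25}, are given in Sections \ref{s.notation}--\ref{s.parameters}.

\begin{theorem}\label{t.main}
Let $F:[0,T]\to\R$ be absolutely continuous, let $R_n\to\infty$, and let $L_n(t)$ be an energy solution for $\E_{R_n}$ with forcing $F$. After passing to a subsequence, there is a measurable path $L_\infty(t)$ with the following properties.
\begin{itemize}
\item $L_\infty$ is an energy solution for $\E_\infty$ with forcing $F$.
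\item There are constants $c_R$, independent of the solutions and of the forcing, such that for every $t$
\[ \E_{R_n}[L_n(t);F(t)]-c_{R_n}\to \E_\infty[L_\infty(t);F(t)]. \]
In particular, the energy differences between any two times converge.
\item For every $t$ we have $|\PS_{L_n(t)}\Delta\PS_{L_\infty(t)}|\to0$.
\item For every $t$, some subsequence of $L_n(t)$ converges to $L_\infty(t)$ in $\Lloc$.
\item The fluxes $Q_{R_n}[L_n(t),t]$ converge to $Q_\infty[L_\infty(t),t]$ in $L^1(0,T)$, and hence in measure.
\end{itemize}
\end{theorem}

This contains the main theorem of Collins and Feldman \cite[Theorem 1.3]{CF25}. The difficulty is that $\E_R$ diverges. In dimension $d$ the flat surface contributes a term of order $R^{d-1}$ and the meniscus at the container wall a term of order $R^{d-2}$, while the evolution is governed by differences of order one. In \cite{CF25} these terms are controlled through a viscosity theory for stable profiles, barrier estimates, an expansion of the Lagrange multiplier, and a sliding comparison with a reference capillary surface. Compactness of the contact sets comes from almost-minimality and a bound on the length of the contact line.

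We keep the idea of measuring the energy from a reference surface, but use that surface as a calibration. One integration by parts writes $\E_R$ exactly as a constant, plus the plate term, plus a nonnegative relative energy with no contribution from the container wall (Proposition \ref{p.calibration}). Any profile of the limit problem can be sheared vertically onto the reference surface and then translated to correct its volume. The translation can only lower the gravity term, so no error estimate is required (Lemma \ref{l.recovery}). Finally, we test a sequence of stable profiles against the competitors built from its own limit. A discrepancy between the contact sets costs free surface area at rate $1$, and is repaid by wetting and friction at a rate $\kappa<1$, so it must vanish (Proposition \ref{p.compactness}). In the time variable, the single inequality \eqref{e.one-step} gives strong convergence of the fluxes. It replaces the reverse energy-dissipation inequality and the choice of extremal limit profiles in \cite{CF25}.

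Several ingredients come from earlier work. The flow defining the pressure is from \cite{CF25}. Radial capillary surfaces are classical \cite{JP68,Fin86}, as is the calibration of a graph by its unit normal; see \cite{FHLS} for related relative energies. The use of a trace inequality with leading constant $1$ in capillarity goes back to Emmer \cite{Emm73}, and convergence of traces is known for capillary almost-minimizers \cite{DM15}. Passing stability to the limit by recovery sequences is the method of Mielke, Roub\'i\v{c}ek and Stefanelli \cite{MRS08}. We deduce convergence of pressures from convergence of energies as in \cite{DFT05,FM06}. The use of Helly's theorem, of the upper limit of the fluxes, and of a measurable selection follows \cite{MM05,DFT05,AD11,CF25}. No result from these works is assumed. Our argument is qualitative, and it does not recover the pointwise bounds of \cite{CF25} or the rate in \cite[Theorem 1.6]{CF25}.

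\subsection{Notation for the plate and the container}\label{s.notation}

Let $d\ge2$. Points are written $(x,z)\in\R^{d-1}\times\R$, with $r=|x|$, and $e_r,e_z$ are the radial and vertical unit vectors. Functions of $x$ are extended to be constant in $z$, so their gradients are horizontal. For $R\in(1,\infty]$, and for a constant or function $\varphi$, set
\[ A_R=\{x:1<|x|<R\},\qquad \Omega_R=A_R\times\R,\qquad H_\varphi=\{z<\varphi(x)\}. \]
The plate is $\Gamma_1=\{r=1\}$ and the container wall is $\Gamma_R=\{r=R\}$. We use $|\cdot|$ for $(d-1)$-dimensional measure and $\vol$ for $d$-dimensional measure.

A \emph{profile} is a set $L\subset\Omega_R$ with finite perimeter in each bounded open subset of $\Omega_R$. We identify it with $\one_L\in\Lloc(\Omega_\infty)$, and measurability of paths refers to this space. The free surface is $\FS_L=\partial^*L\cap\Omega_R$, with outer unit normal $\nu$, and $\nu_z=\nu\cdot e_z$. The contact sets $\PS_L\subset\Gamma_1$ and $\CS_L\subset\Gamma_R$ are the traces of $L$. Given a height $F\in\R$, put
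\[ f_L=\one_L-\one_{H_F},\qquad \relP{\PS_L}=\int_{\Gamma_1}(\one_{\PS_L}-\one_{H_0}),\qquad \relC{\CS_L}=\int_{\Gamma_R}(\one_{\CS_L}-\one_{H_F}). \]

\subsection{Energy and dissipation}

For $R<\infty$, the admissible class $X^R_F$ consists of the profiles for which both relative areas converge absolutely, $f_L\in L^1(\Omega_R)$, and the volume constraint $\int_{\Omega_R}f_L=0$ holds. For $R=\infty$, the class $X^\infty_F=X^\infty$ consists of all profiles for which $\relP{\PS_L}$ converges absolutely. The energies are
\begin{align*}
\E_R[L;F]&=|\FS_L|-\cos\YP\relP{\PS_L}-\cos\YC\relC{\CS_L}+g\int_{\Omega_R}|z-F||f_L|,\\
\E_\infty[L;F]&=\int_{\FS_L}(1-\nu_z)-\cos\YP\relP{\PS_L}+g\int_{\Omega_\infty}|z-F||f_L|,
\end{align*}
and the dissipation is
\[ \Diss(L,K)=\mu_+|\PS_K\setminus\PS_L|+\mu_-|\PS_L\setminus\PS_K|. \]

For a function $\varphi(x)$, let $S_\varphi(x,z)=(x,z+\varphi(x))$ be the associated vertical shear. Fix $R_0>1$ and $V\in C^\infty(\R^{d-1})$ with
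\[ V=0\ \text{ near }\{r\le 1\},\qquad V=1\ \text{ on }\{r\ge R_0\},\qquad \int_{A_{R_0}}(V-1)=0. \]
For $R\in(R_0,\infty]$ and $L\in X^R_F$ of finite energy, the \emph{pressure} is
\begin{equation}\label{e.pressure-def}
P[L;F]=\frac{d}{ds}\Big|_{s=0}\E_R[S_{sV}L;F+s].
\end{equation}
This is the weak pressure $P^*_R$ of \cite[Proposition 2.8]{CF25}, in terms of which the theorem is proved there. Lemma \ref{l.pressure} gives a formula for it that does not involve $R$. The flux is $Q_R[L,t]=P[L;F(t)]\dot F(t)$.

\begin{definition}
Let $R\in(R_0,\infty]$. A profile $L\in X^R_F$ is \emph{globally stable} for $\E_R[\cdot;F]$ if
\[ \E_R[L;F]\le\E_R[K;F]+\Diss(L,K)\quad\text{for all }K\in X^R_F. \]
A measurable path $t\mapsto L(t)\in X^R_{F(t)}$ is an \emph{energy solution} if $L(t)$ is globally stable for $\E_R[\cdot;F(t)]$ at every $t\in[0,T]$, its flux is integrable, and for all $0\le s<t\le T$
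\begin{equation}\label{e.edi}
\E_R[L(s);F(s)]-\E_R[L(t);F(t)]+\int_s^tQ_R[L(\tau),\tau]\,d\tau\ge\Diss(L(s),L(t)).
\end{equation}
\end{definition}

Taking $K=H_F\cap\Omega_R$ shows that stable profiles have finite energy. Summing \eqref{e.edi} over partitions shows that it also holds with the total dissipation on $[s,t]$ on the right.

\subsection{Hypotheses on the parameters}\label{s.parameters}

As in \cite{CF25}, the constants satisfy $g>0$, $\mu_\pm\ge0$, $|\cos\YC|<1$ and $[\cos\YP-\mu_+,\cos\YP+\mu_-]\subset(-1,1)$. The last condition gives
\[ \kappa:=\max\{\mu_+-\cos\YP,\ \mu_-+\cos\YP\}\in[0,1). \]
Constants $C$ depend only on these parameters, $d$ and $V$, unless stated otherwise.

\subsection{Outline of the paper}

Section \ref{s.basic} contains the calculus formulas that we need. In Section \ref{s.relative} we construct the relative energy and prove its lower and upper bounds as $R\to\infty$. These give compactness of globally stable profiles in Section \ref{s.compactness}. Theorem \ref{t.main} is proved in Section \ref{s.limit}. The degenerate case $\mu_+=\mu_-=0$ uses one further lemma, which is in Appendix \ref{a.frictionless}.

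\section{Basic properties of profiles}\label{s.basic}

This section records identities for area and gravity, a trace inequality, and an expansion of the energy under shears. Besides compactness and lower semicontinuity for sets of finite perimeter, we use two standard facts.

First, if $1<\rho<\infty$ and $f\in BV(\Omega_\rho)$, then $f$ has an integrable trace on $\partial\Omega_\rho$, and for $Y\in C^1(\overline{A_\rho};\R^d)$
\begin{equation}\label{e.gauss-green}
\int_{\Omega_\rho}f\Div Y+\int_{\Omega_\rho}Y\cdot Df=\int_{\Gamma_\rho}f\,Y\cdot e_r-\int_{\Gamma_1}f\,Y\cdot e_r.
\end{equation}
This follows from the trace theorem on bounded domains \cite[Theorem 3.87]{AFP00}, applied on unit slabs, and a cutoff in $z$.

Second, for $\varphi\in C^1$ the shear $S_\varphi$ preserves volume, and
\begin{equation}\label{e.shear}
\int_{\FS_{S_\varphi L}}\psi(x,\nu)=\int_{\FS_L}\psi(x,\nu-\nu_z\nabla\varphi)
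\end{equation}
whenever $\psi\ge0$ is continuous and positively $1$-homogeneous in its second argument. This is the change of variables formula \cite[Proposition 17.1]{Mag12}.

\subsection{Area, gravity and traces}

For finite $\rho\in(1,R]$ define the local energy
\[ \J_\rho[L]=\J_\rho[L;F]=|\FS_L\cap\Omega_\rho|+g\int_{\Omega_\rho}|z-F||f_L|. \]
Note that $|z-F||f_L|=(z-F)f_L$. Splitting at $|z-F|=h>0$ gives
\begin{equation}\label{e.volume}
\int_{\Omega_\rho}|f_L|\le2h|A_\rho|+\frac1h\int_{\Omega_\rho}|z-F||f_L|.
\end{equation}
In particular, $f_L\in BV(\Omega_\rho)$ if $\J_\rho[L]<\infty$.

\begin{lemma}\label{l.identities}
Suppose that $\int_{\Omega_\rho}|z-F||f_L|<\infty$. Then
\begin{equation}\label{e.area}
|\FS_L\cap\Omega_\rho|=|A_\rho|+\int_{\FS_L\cap\Omega_\rho}(1-\nu_z),
\end{equation}
and for every bounded measurable $\varphi$ on $A_\rho$
\begin{equation}\label{e.gravity}
\int_{(L\Delta H_{F+\varphi})\cap\Omega_\rho}|z-F-\varphi|=\int_{\Omega_\rho}(z-F-\varphi)f_L+\frac12\int_{A_\rho}\varphi^2.
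\end{equation}
\end{lemma}

\begin{proof}
Take $0\le\zeta\in C^1_c(A_\rho)$ and $\eta_k(z)=\eta((z-F)/k)$, where $\eta\in C^1_c(\R)$ is even, nonincreasing on $[0,\infty)$, and $\eta(0)=1$. Since $f_L\in L^1(\Omega_\rho)$,
\[ \int_{\FS_L}\zeta\eta_k\nu_z=\int_L\zeta\eta_k'=\int_{A_\rho}\zeta+\int_{\Omega_\rho}\zeta\eta_k'f_L=\int_{A_\rho}\zeta+O(1/k). \]
Add $\int_{\FS_L}\zeta\eta_k(1-\nu_z)$ to both sides, then let $k\to\infty$ and $\zeta\uparrow1$. Monotone convergence gives \eqref{e.area}.

For \eqref{e.gravity}, write the left side as the integral of $(z-F-\varphi)(f_L-f_{H_{F+\varphi}})$, and use $\int_F^{F+\varphi}(z-F-\varphi)\,dz=-\varphi^2/2$.
\end{proof}

By \eqref{e.area}, a profile of finite energy has $\J_\rho[L]<\infty$ for all finite $\rho\le R$, including when $R=\infty$.

\begin{lemma}\label{l.trace}
If $\delta>0$ and $\J_{1+\delta}[L],\J_{1+\delta}[K]<\infty$, then
\[ |\PS_L\Delta\PS_K|\le|\FS_L\cap\Omega_{1+\delta}|+|\FS_K\cap\Omega_{1+\delta}|+\delta^{-1}\vol((L\Delta K)\cap\Omega_{1+\delta}). \]
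\end{lemma}

\begin{proof}
Apply \eqref{e.gauss-green} in $\Omega_{1+\delta}$ with $f=|\one_L-\one_K|$ and $Y=(1-\frac{r-1}{\delta})r^{2-d}e_r$. Here $|Df|\le|D\one_L|+|D\one_K|$, $|Y|\le1$ and $|\Div Y|\le1/\delta$. Also $Y=e_r$ on $\Gamma_1$ and $Y=0$ on $\Gamma_{1+\delta}$.
\end{proof}

\subsection{Perturbations of the forcing}

\begin{lemma}\label{l.pressure}
Let $R\in(R_0,\infty]$, and let $L\in X^R_F$ have finite energy. For every $s\in\R$, the profile $S_{sV}L$ belongs to $X^R_{F+s}$ and has plate contact set $\PS_L$. Moreover
\begin{equation}\label{e.pressure}
P[L;F]=-\int_{\FS_L}\nu_z\,\nu\cdot\nabla V+g\int_{\Omega_{R_0}}(V-1)f_L,
\end{equation}
so that $|P[L;F]|\le C(1+\J_{R_0}[L])$, and
\begin{equation}\label{e.taylor}
\E_R[S_{sV}L;F+s]\le\E_R[L;F]+sP[L;F]+C(1+\J_{R_0}[L])s^2.
\end{equation}
\end{lemma}

\begin{proof}
The shear is the identity near the plate. If $R<\infty$, it raises the container contact set and its reference level by the same amount, and it preserves the volume constraint because $\int(V-1)=0$. So neither contact term changes. By \eqref{e.shear}, and by \eqref{e.gravity} with $\varphi=s(1-V)$, the energy changes by
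\[ \int_{\FS_L\cap\Omega_{R_0}}\big(|\nu-s\nu_z\nabla V|-1\big)+gs\int_{\Omega_{R_0}}(V-1)f_L+\frac{gs^2}2\int_{A_{R_0}}(V-1)^2. \]
Differentiating at $s=0$ gives \eqref{e.pressure}, and \eqref{e.volume} gives the bound on $P$. The inequality $|a|\le\frac12(1+|a|^2)$ with $a=\nu-s\nu_z\nabla V$ gives \eqref{e.taylor}.
\end{proof}

\begin{remark}
The expression displayed for the derivative \eqref{e.pressure-def} in \cite[Proposition 2.8]{CF25} has the opposite sign in its first term. We follow the definition of the pressure as a derivative, which is the property used there.
\end{remark}

\section{The relative energy}\label{s.relative}

We now separate the divergent part of $\E_R$ from the rest. We first construct a reference surface, then calibrate with it, and then identify the limit of the remaining energy as $R\to\infty$.

\subsection{The outer meniscus}

The reference surface meets the container at the Young angle and the plate at a right angle.

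\begin{lemma}\label{l.meniscus}
For each $R\in(1,\infty)$ there is a radial function $u_R\in C^2(\overline{A_R})$ with $\int_{A_R}u_R=0$ such that $\xi_R=(e_z-\nabla u_R)/|e_z-\nabla u_R|$ satisfies
\begin{equation}\label{e.meniscus}
\begin{cases}
\Div\xi_R+gu_R=\mathrm{const}&\text{in }\Omega_R,\\
\xi_R\cdot e_r=0&\text{on }\Gamma_1,\\
\xi_R\cdot e_r=-\cos\YC&\text{on }\Gamma_R.
\end{cases}
\end{equation}
Moreover $|\nabla u_R|\le|\cot\YC|$, and $u_R\to0$ in $C^1(\overline{A_\rho})$ as $R\to\infty$ for each fixed $\rho$.
\end{lemma}

\begin{proof}
Let $b=\cos\YC$. Changing the sign of $u_R$ if necessary, we may assume $b\ge0$. Let $\sigma(w)=w/\sqrt{1-w^2}$ on $[0,b]$, and extend $\sigma$ by constants to a nonnegative Lipschitz function on $\R$. For $a\ge0$ the system
\[ v'=\sigma(w),\qquad(r^{d-2}w)'=gr^{d-2}v,\qquad v(1)=a,\quad w(1)=0 \]
has a unique solution on $[1,R]$, which depends continuously on $a$. Since $v$ is nonnegative and nondecreasing,
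\begin{equation}\label{e.ode}
0\le w\le\frac{g\,r\,v}{d-1},\qquad\text{and so}\qquad w'=gv-\frac{d-2}{r}w\ge\frac{gv}{d-1}.
\end{equation}
Thus $w(R)\ge ga(R-1)/(d-1)$, while $w(R)=0$ when $a=0$. Choose $a$ so that $w(R)=b$. Then $0\le w\le b$ by monotonicity, so $w=v'/\sqrt{1+(v')^2}$ and $0\le v'\le\sigma(b)$.

Let $\bar v$ be the mean of $v$ over $A_R$, and set $u_R=v-\bar v$. Then $\xi_R\cdot e_r=-w$ and $\Div\xi_R=-gv$, which gives \eqref{e.meniscus}. Integrating the second inequality of \eqref{e.ode} over $(r,R)$, and then using the first, we find
\[ 0\le v(r)\le\frac{(d-1)b}{g(R-r)},\qquad 0\le w(r)\le\frac{br}{R-r}. \]
Integrating the equation for $w$ gives $\bar v=(d-1)bR^{d-2}/(g(R^{d-1}-1))\to0$. This proves the convergence.
\end{proof}

\subsection{The calibration identity}

Set $u_\infty=0$ and $\xi_\infty=e_z$. For $R\in(1,\infty]$ define the \emph{relative energy}
\[ \G_R[L;F]=\int_{\FS_L}(1-\xi_R\cdot\nu)+g\int_{(L\Delta H_{F+u_R})\cap\Omega_R}|z-F-u_R|. \]
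Both integrands are nonnegative. Let $c_\infty=0$, and let $c_R=\int_{A_R}(\xi_R\cdot e_z-\frac g2u_R^2)$ for $R<\infty$.

\begin{proposition}\label{p.calibration}
If $R\in(1,\infty]$ and $L\in X^R_F$ has finite energy, then
\begin{equation}\label{e.calibration}
\E_R[L;F]=c_R+\G_R[L;F]-\cos\YP\relP{\PS_L}.
\end{equation}
\end{proposition}

\begin{proof}
For $R=\infty$ this is the definition of $\E_\infty$. For $R<\infty$, apply \eqref{e.gauss-green} with $f=f_L$ and $Y=\xi_R$. The constant in \eqref{e.meniscus} drops out because $\int f_L=0$, and we obtain
\[ -\cos\YC\relC{\CS_L}=-g\int_{\Omega_R}u_Rf_L-\int_{\FS_L}\xi_R\cdot\nu+\int_{A_R}\xi_R\cdot e_z. \]
Substitute this into the definition of $\E_R$, and use \eqref{e.gravity} with $\varphi=u_R$.
\end{proof}

Next we compare $\G_R$ with the local energy. For $\rho\le R<\infty$ let
\[ \ep=\ep(R,\rho)=\sup_{A_\rho}\big(|u_R|+|\xi_R-e_z|\big), \]
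which tends to zero as $R\to\infty$ with $\rho$ fixed. Discard the part of $\G_R$ outside $\Omega_\rho$. For the surface term, use $1-\xi_R\cdot\nu\ge1-\nu_z-\ep$ and \eqref{e.area}. For the gravity term, use \eqref{e.gravity} with $\varphi=u_R$ and \eqref{e.volume} with $h=1$. For every $L\in X^R_F$ of finite energy, this gives
\begin{equation}\label{e.local-lower}
\G_R[L;F]\ge(1-\ep)\J_\rho[L]-(1+2g\ep)|A_\rho|.
\end{equation}
For $R=\infty$, if $\J_\rho[L]<\infty$ for every $\rho$, then \eqref{e.area} gives
\begin{equation}\label{e.exhaustion}
\J_\rho[L]-|A_\rho|\uparrow\G_\infty[L;F]\quad\text{as }\rho\to\infty.
\end{equation}

\subsection{Lower bound and recovery sequences}

The lower bound keeps track of the area that is lost when contact sets fail to converge.

\begin{lemma}\label{l.lower}
Let $R_n\to\infty$, and let $L_n\in X^{R_n}_F$ be profiles of finite energy with $\sup_n\G_{R_n}[L_n;F]<\infty$. Then $(L_n)$ is precompact in $\Lloc$. If $L_n\to L$ in $\Lloc$, then $L\in X^\infty$ and
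\[ \G_\infty[L;F]\le\liminf_{n\to\infty}\Big(\G_{R_n}[L_n;F]-|\PS_{L_n}\Delta\PS_L|\Big). \]
\end{lemma}

\begin{proof}
By \eqref{e.local-lower}, $\limsup_n\J_\rho[L_n]<\infty$ for each $\rho$, which gives precompactness. Suppose $L_n\to L$. Lower semicontinuity of perimeter and Fatou's lemma give $\J_\rho[L]<\infty$, so $f_L\in BV(\Omega_\rho)$ and $L\in X^\infty$. The gravity bounds show that the part of $(L_n\Delta L)\cap\Omega_\rho$ in $\{|z-F|>h\}$ has volume $O(1/h)$, uniformly for large $n$. Hence $\vol((L_n\Delta L)\cap\Omega_\rho)\to0$.

Write $\tau_n=|\PS_{L_n}\Delta\PS_L|$. For $0<\delta<\rho-1$, Lemma \ref{l.trace} yields
\[ |\FS_{L_n}\cap\Omega_\rho|-\tau_n\ge|\FS_{L_n}\cap\{1+\delta<r<\rho\}|-|\FS_L\cap\Omega_{1+\delta}|-o(1). \]
Let $n\to\infty$, using lower semicontinuity on $\{1+\delta<r<\rho\}$, and then let $\delta\to0$. Together with Fatou's lemma for the gravity term, this gives
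\[ \liminf_{n\to\infty}\big(\J_\rho[L_n]-\tau_n\big)\ge\J_\rho[L]. \]
By \eqref{e.local-lower}, it follows that $\liminf_n(\G_{R_n}[L_n;F]-\tau_n)\ge\J_\rho[L]-|A_\rho|$. We conclude by \eqref{e.exhaustion}.
\end{proof}

The next lemma is where the volume constraint disappears.

\begin{lemma}\label{l.recovery}
Let $K\in X^\infty$ with $\G_\infty[K;F]<\infty$. There are profiles $K_R\in X^R_F$ of finite energy such that, as $R\to\infty$,
\[ |\PS_{K_R}\Delta\PS_K|\to0\qquad\text{and}\qquad\limsup\G_R[K_R;F]\le\G_\infty[K;F]. \]
\end{lemma}

\begin{proof}
Define
\[ s_R=\frac1{|A_R|}\int_{\Omega_R}f_K,\qquad K_R=S_{u_R-s_R}(K\cap\Omega_R). \]
Then $\int_{\Omega_R}f_{K_R}=\int_{\Omega_R}f_K+\int_{A_R}(u_R-s_R)=0$. Also $\J_R[K_R]<\infty$ by \eqref{e.shear} and Lemma \ref{l.identities}, so $f_{K_R}$ has integrable traces. Thus $K_R$ belongs to $X^R_F$ and has finite energy.

For the gravity term, undo the shear and apply \eqref{e.gravity} with $\varphi=s_R$:
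\[ 0\le\int_{(K_R\Delta H_{F+u_R})\cap\Omega_R}|z-F-u_R|=\int_{\Omega_R}|z-F||f_K|-\frac12s_R^2|A_R|. \]
So the gravity term of $\G_R[K_R;F]$ is at most that of $\G_\infty[K;F]$. The same line shows that $s_R^2|A_R|$ is bounded, so $s_R\to0$. Since $u_R$ is radial, $\PS_{K_R}$ is the vertical translate of $\PS_K$ by $u_R(1)-s_R\to0$. The contact sets therefore converge, by continuity of translations in $L^1(\Gamma_1)$.

For the surface term, put $\alpha=\nu-\nu_z\nabla u_R$ and $\beta=e_z-\nabla u_R$ on $\FS_K\cap\Omega_R$. Then $\xi_R=\beta/|\beta|$, $|\beta|\ge1$, and $|\alpha-\beta|\le(1+|\nabla u_R|)|\nu-e_z|$. Hence
\[ |\alpha|-\xi_R\cdot\alpha=\frac{|\alpha||\beta|-\alpha\cdot\beta}{|\beta|}\le\frac{|\alpha-\beta|^2}2\le(1+|\nabla u_R|)^2(1-\nu_z). \]
By \eqref{e.shear}, Lemma \ref{l.meniscus} and dominated convergence,
\[ \int_{\FS_{K_R}}(1-\xi_R\cdot\nu)\le\int_{\FS_K\cap\Omega_R}(1+|\nabla u_R|)^2(1-\nu_z)\to\int_{\FS_K}(1-\nu_z).\qedhere \]
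\end{proof}

\section{Compactness of globally stable profiles}\label{s.compactness}

In this section the forcing is fixed, and we show that all the relevant quantities converge along sequences of stable profiles. If $L$ is globally stable for $\E_R[\cdot;F]$ and $K\in X^R_F$ has finite energy, then \eqref{e.calibration} gives
\begin{align}
\G_R[L;F]&\le\G_R[K;F]+(\mu_+-\cos\YP)|\PS_K\setminus\PS_L|+(\mu_-+\cos\YP)|\PS_L\setminus\PS_K|\notag\\
&\le\G_R[K;F]+\kappa|\PS_L\Delta\PS_K|.\label{e.stability}
\end{align}

\begin{lemma}\label{l.bounds}
There are $R_1$ and $C$ such that, for all $R\in[R_1,\infty)$, all $F\in\R$, and all $L$ globally stable for $\E_R[\cdot;F]$,
\[ \G_R[L;F]+\J_{R_0}[L]+|P[L;F]|\le C,\qquad\big|\relP{\PS_L}\big|\le C(1+|F|). \]
\end{lemma}

\begin{proof}
Take $K=H_{F+u_R}\cap\Omega_R\in X^R_F$, for which $\G_R[K;F]=0$. For large $R$, Lemma \ref{l.trace} with $\delta=1$ and \eqref{e.volume} with $h=1/g$ give
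\[ |\PS_L\Delta\PS_K|\le\J_2[L]+C. \]
Combining this with \eqref{e.local-lower} and \eqref{e.stability},
\[ (1-\ep(R,2))\J_2[L]-C\le\G_R[L;F]\le\kappa\J_2[L]+C. \]
Since $\kappa<1$ and $\ep(R,2)\to0$, we get $\J_2[L]\le C$ for large $R$. This bounds $\G_R[L;F]$ and $|\PS_L\Delta\PS_K|$, and hence the relative area. Finally, \eqref{e.local-lower} with $\rho=R_0$ bounds $\J_{R_0}[L]$, and Lemma \ref{l.pressure} bounds the pressure.
\end{proof}

\begin{proposition}\label{p.compactness}
Let $R_n\to\infty$, and let $L_n$ be globally stable for $\E_{R_n}[\cdot;F]$. Then $(L_n)$ is precompact in $\Lloc$. If $L_n\to L$ in $\Lloc$, then $L$ is globally stable for $\E_\infty[\cdot;F]$, and
\[ |\PS_{L_n}\Delta\PS_L|\to0,\qquad\E_{R_n}[L_n;F]-c_{R_n}\to\E_\infty[L;F],\qquad P[L_n;F]\to P[L;F]. \]
\end{proposition}

\begin{proof}
Lemmas \ref{l.bounds} and \ref{l.lower} give precompactness, and show that any limit $L$ belongs to $X^\infty$ and has finite energy. Write $\tau_n=|\PS_{L_n}\Delta\PS_L|$. Use Lemma \ref{l.lower} from below. From above, use \eqref{e.stability} with the competitors that Lemma \ref{l.recovery} builds from $L$ itself. The result is
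\[ \G_\infty[L;F]+\tau_n-o(1)\le\G_{R_n}[L_n;F]\le\G_\infty[L;F]+\kappa\tau_n+o(1). \]
As $\kappa<1$, this forces $\tau_n\to0$ and $\G_{R_n}[L_n;F]\to\G_\infty[L;F]$. The energies converge by \eqref{e.calibration}.

To prove stability, let $K\in X^\infty$ have finite energy, and take $K_{R_n}$ from Lemma \ref{l.recovery}. Then
\[ \E_{R_n}[L_n;F]-c_{R_n}\le\G_{R_n}[K_{R_n};F]-\cos\YP\relP{\PS_{K_{R_n}}}+\Diss(L_n,K_{R_n}). \]
Both sequences of contact sets converge, so in the limit $\E_\infty[L;F]\le\E_\infty[K;F]+\Diss(L,K)$.

It remains to treat the pressures, which form a bounded sequence. Let $q$ be one of its cluster points, and fix $s\in\R$. The shear $S_{sV}$ does not change the plate term, so \eqref{e.taylor}, \eqref{e.calibration} and Lemma \ref{l.bounds} give
\[ \G_{R_n}[S_{sV}L_n;F+s]\le\G_{R_n}[L_n;F]+sP[L_n;F]+Cs^2. \]
Since $S_{sV}L_n\to S_{sV}L$ in $\Lloc$, Lemma \ref{l.lower} at height $F+s$ yields
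\[ \G_\infty[S_{sV}L;F+s]\le\G_\infty[L;F]+sq+Cs^2\qquad\text{for all }s\in\R. \]
The two sides agree at $s=0$, where their derivatives are $P[L;F]$ and $q$. Hence $q=P[L;F]$.
\end{proof}

\section{Limit as \texorpdfstring{$R\to\infty$}{R tends to infinity}}\label{s.limit}

We now prove Theorem \ref{t.main}. We first extract a subsequence along which the fluxes and contact sets converge. After that, any measurable selection of limit profiles will do.

We may assume that $R_n\ge R_1$, and we do not relabel subsequences. Write
\begin{gather*}
e_n(t)=\E_{R_n}[L_n(t);F(t)]-c_{R_n},\qquad\Sigma_n(t)=\PS_{L_n(t)},\\
p_n(t)=P[L_n(t);F(t)],\qquad Q_n=p_n\dot F,\qquad W_n(t)=\int_0^tQ_n.
\end{gather*}
By Lemma \ref{l.bounds} and \eqref{e.calibration}, the functions $e_n$, $p_n$ and $\relP{\Sigma_n}$ are bounded uniformly in $n$ and $t$. The energy-dissipation inequality reads
\begin{equation}\label{e.edi-n}
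\Diss(L_n(s),L_n(t))\le e_n(s)-e_n(t)+W_n(t)-W_n(s)\qquad\text{for }s<t.
\end{equation}

\subsection{Convergence of the fluxes}

We have $|Q_n|\le C|\dot F|$. By the Arzel\`a--Ascoli theorem, a subsequence of $W_n$ converges uniformly to an absolutely continuous function $W$. Put $Q=\dot W$.

Let $s<t$ and $h=F(t)-F(s)$. Test the stability of $L_n(s)$ with the competitor $S_{-hV}L_n(t)\in X^{R_n}_{F(s)}$. Lemmas \ref{l.pressure} and \ref{l.bounds} give
\[ e_n(s)\le e_n(t)-hp_n(t)+Ch^2+\Diss(L_n(s),L_n(t)). \]
When we add this to \eqref{e.edi-n}, the energies and the dissipation cancel, leaving
\begin{equation}\label{e.one-step}
p_n(t)\big(F(t)-F(s)\big)\le W_n(t)-W_n(s)+C\big(F(t)-F(s)\big)^2.
\end{equation}

Suppose that $F$ and $W$ are differentiable at $t\in(0,T)$, and let $q$ be a cluster point of $p_n(t)$. Pass to the limit in \eqref{e.one-step} along the corresponding subsequence, divide by $t-s$, and let $s\uparrow t$. This gives $q\dot F(t)\le Q(t)$. Therefore $\limsup_nQ_n\le Q$ almost everywhere, and $\int_0^T(Q_n-Q)_+\to0$ by dominated convergence. Consequently
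\[ \int_0^T|Q_n-Q|=2\int_0^T(Q_n-Q)_+-\big(W_n(T)-W(T)\big)\to0. \]
Passing to a further subsequence, we also have $Q_n\to Q$ almost everywhere.

\subsection{Convergence of the contact sets}

Let $\mu=\frac12(\mu_++\mu_-)$ and $\mu'=\frac12(\mu_+-\mu_-)$, so that
\[ \Diss(L,K)=\mu|\PS_L\Delta\PS_K|+\mu'\big(\relP{\PS_K}-\relP{\PS_L}\big). \]
The functions $D_n=W_n-e_n-\mu'\relP{\Sigma_n}$ are uniformly bounded, and \eqref{e.edi-n} becomes
\[ \mu|\Sigma_n(s)\Delta\Sigma_n(t)|\le D_n(t)-D_n(s)\qquad\text{for }s<t. \]
In particular they are nondecreasing. By Helly's theorem, a subsequence converges pointwise to a nondecreasing function $D$.

Choose a countable dense set $I\subset[0,T]$ containing the discontinuities of $D$. By Proposition \ref{p.compactness} and a diagonal argument, we may assume that $\Sigma_n(s)$ converges for every $s\in I$. For $t\notin I$ and $s\in I$, the triangle inequality then gives
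\[ \mu\limsup_{m,n\to\infty}|\Sigma_m(t)\Delta\Sigma_n(t)|\le2|D(t)-D(s)|, \]
and the right side tends to zero as $s\to t$. If $\mu>0$, we conclude that for every $t$ there is a set $\Sigma(t)\subset\Gamma_1$ with
\begin{equation}\label{e.contact-limit}
|\Sigma_n(t)\Delta\Sigma(t)|\to0.
\end{equation}
If $\mu=0$, stable profiles are minimizers. By Proposition \ref{p.compactness} and Lemma \ref{l.unique}, the sequence $L_n(t)$ then has exactly one cluster point, and \eqref{e.contact-limit} again follows.

\subsection{Selection of profiles and conclusion}

We use the selection theorem of Kuratowski and Ryll-Nardzewski \cite{KRN65} in the following form. Let $\mathcal M(t)$ be nonempty closed subsets of a complete separable metric space, and suppose that $t\mapsto\dist(y,\mathcal M(t))$ is measurable for every point $y$. Then there is a measurable map $t\mapsto y(t)\in\mathcal M(t)$.

Take $\mathcal M(t)$ to be the set of cluster points of $L_n(t)$ in $\Lloc(\Omega_\infty)$. It is closed. Since the sequence is precompact, it is nonempty, and
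\[ \dist(y,\mathcal M(t))=\liminf_{n\to\infty}\dist(y,L_n(t)), \]
which is measurable in $t$. Let $L_\infty(t)\in\mathcal M(t)$ be a measurable selection.

By Proposition \ref{p.compactness} and \eqref{e.contact-limit}, every element of $\mathcal M(t)$ is globally stable for $\E_\infty[\cdot;F(t)]$ and has contact set $\Sigma(t)$. The dissipation between any two such elements is zero, so by stability they have the same energy. Hence, by the same proposition, every subsequence of $e_n(t)$ has a further subsequence tending to this common value. That is,
\[ e_n(t)\to\E_\infty[L_\infty(t);F(t)]\qquad\text{for every }t. \]

Along a subsequence for which $L_n(t)\to L_\infty(t)$, the proposition also gives $p_n(t)\to P[L_\infty(t);F(t)]$. Since $Q_n\to Q$ almost everywhere, it follows that
\[ Q(t)=Q_\infty[L_\infty(t),t]\qquad\text{for almost every }t. \]
Every term of \eqref{e.edi-n} now converges, and the limit is \eqref{e.edi} for $L_\infty$. Thus $L_\infty$ is an energy solution, and Theorem \ref{t.main} is proved.\qed

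\appendix

\section{The frictionless case}\label{a.frictionless}

The following standard comparison argument is needed only when $\mu_+=\mu_-=0$.

\begin{lemma}\label{l.unique}
The energy $\E_\infty[\cdot;F]$ has at most one minimizer in $X^\infty$, up to null sets.
\end{lemma}

\begin{proof}
Let $K$ and $L$ be minimizers, and let $s>0$. Raising both the profile and the forcing by $s$ changes the energy by a constant, so $K_s=K+se_z$ minimizes $\E_\infty[\cdot;F+s]$. The gravity term at height $F$ is the integral of $g(z-F)f_L$, which is affine in $\one_L$. Together with submodularity of perimeter, this gives
\begin{multline*}
\J_\rho[L\cap K_s;F]+\J_\rho[L\cup K_s;F+s]+gs\vol((L\setminus K_s)\cap\Omega_\rho)\\
\le\J_\rho[L;F]+\J_\rho[K_s;F+s].
\end{multline*}
Subtract $2|A_\rho|$ and let $\rho\to\infty$, using \eqref{e.exhaustion}. The plate terms of $L\cap K_s$ and $L\cup K_s$ have the same sum as those of $L$ and $K_s$. Hence
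\[ \E_\infty[L\cap K_s;F]+\E_\infty[L\cup K_s;F+s]+gs\vol(L\setminus K_s)\le\E_\infty[L;F]+\E_\infty[K_s;F+s]. \]
By minimality, $\vol(L\setminus K_s)=0$. Letting $s\to0$ gives $\vol(L\setminus K)=0$, and we may exchange the roles of $K$ and $L$.
\end{proof}

\end{document}
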